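\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{convention}{Conventions}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Reflections and intersections of three quadrics]{Reflections and the Chow ring of an intersection of three quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

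\begin{abstract}
By a theorem of Laterveer, smooth even-dimensional complete intersections of three quadrics admit a multiplicative Chow--K\"unneth decomposition. We give a short proof by elementary intersection theory. It rests on the Chow groups of odd-dimensional quadrics, and on a reflection which is part of a $\C^\ast$-action. All even dimensions, including the K3 case, are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $A^\ast(Y)$ be the Chow ring, with rational coefficients, of a smooth complex projective variety $Y$. This ring can be huge and yet contain very few products. The first example is due to Beauville and Voisin \cite{BV}: on a K3 surface, all products of two divisors are proportional to the second Chern class. Beauville \cite{Be} interpreted this as a multiplicative splitting of the Bloch--Beilinson filtration, and the {\em multiplicative Chow--K\"unneth (MCK) decompositions\/} of Shen and Vial \cite{SV} express such a splitting as a property of the small diagonal in $Y^3$.

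This note gives a new proof of the main result of \cite{La}:

\begin{nonumbering}[=Theorem \ref{main} and Corollary \ref{cor}]
For even $n\ge2$, every smooth complete intersection of three quadrics $Y\subset\PP^{n+3}$ admits an MCK decomposition. If $h$ denotes the hyperplane class, then
\[ \ima\Bigl(A^i(Y)\otimes A^j(Y)\to A^{i+j}(Y)\Bigr)=\QQ\, h^{i+j}\qquad\text{for all } i,j>0. \]
This group equals $\QQ\,c_{i+j}(Y)$ when $i+j\ne n-1$.
\end{nonumbering}

(In \cite{La} the description by Chern classes is stated for all $i,j>0$. The exception is necessary, since $c_{n-1}(Y)=0$; see Corollary \ref{cor}.)

Laterveer's proof starts from O'Grady's isomorphism \cite{OG} between the primitive cohomology of $Y$ and that of a double plane, and lifts it to Chow motives. It compares the two moduli spaces by means of determinantal representations and a generic Torelli theorem, and transfers Franchetta properties between the squares and cubes of the two universal families. The case $n=2$ is taken from earlier work on K3 surfaces. More recently, Xu \cite[Theorem 1.4]{Xu} has used isogenous correspondences, developing ideas of Bazhov \cite{Ba}, to decompose the small diagonal of any Fano or Calabi--Yau complete intersection. He deduces that the natural Chow--K\"unneth decomposition is multiplicative exactly when $\Delta_Y\cdot h_1$ is decomposable, where $h_i$ is the hyperplane class of the $i$th factor. For three quadrics, this condition is verified in \cite{La}, again through the double plane.

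We use none of these results. The theorem follows formally from two relations, and we prove both directly.
\begin{enumerate}
\item {\em On $Y^2$, the class $\Delta_Y\cdot h_1$ is a polynomial in $h_1,h_2$.} The singular quadrics containing a general $Y$ are cones over odd-dimensional quadrics, so away from the vertices their diagonals are polynomials in $h_1,h_2$. We restrict to $Y^2$ and integrate over the discriminant curve.
\item {\em On $Y^3$, the small diagonal is a sum of classes $p_{ij}^\ast(\beta)\cdot h_k^a$.} Every intersection of two quadrics containing a general $Y$ is a double cover of an odd-dimensional quadric. The covering involution is a reflection. When the two quadrics are allowed to move, this reflection becomes part of a $\C^\ast$-action, so it acts trivially on the Chow groups of the relative cube. This decomposes every cycle on the relative cube. We restrict to $Y^3$ and integrate over the plane of pencils.
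\end{enumerate}

Several ingredients have precedents. The reduction to two such relations is the one in \cite{Xu}; compare also \cite[Proposition 2.8]{FLV}. Step (1) is modelled on the usual excess intersection argument for hypersurfaces. The reflections attached to a pencil of quadrics are classical \cite{Re}. Decomposing a small diagonal by means of a double cover goes back to Gross and Schoen \cite{GS} (see also \cite{Vo15}, \cite{Xu2}), and smooth intersections of two quadrics are known to have an MCK decomposition \cite{La2}. What appears to be new is the use of the singular quadrics in (1), and the $\C^\ast$-action in (2), which handles smooth and singular intersections of two quadrics together.

\begin{convention}
Schemes are quasi-projective over $\C$, except for fibres over non-closed points. Chow groups have rational coefficients. We write $A_\ast(X)$ for the total Chow group, and also $A^\ast(X)$ if $X$ is smooth. On a singular scheme, multiplication by a hyperplane class means the action of $c_1(\OO(1))$. Projective spaces parametrize lines, and $p_i$, $p_{ij}$ denote projections from a (fibre) product.
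\end{convention}

\section{Preliminaries}

\subsection{Intersections of three quadrics}

\begin{notation}
Fix an even integer $n\ge2$. Put $N:=n+4$ and $V:=\C^N$, and let $M$ be the space of quadratic forms on $V$, viewed as symmetric matrices. Throughout, $W\subset M$ is a three-dimensional subspace whose base locus $Y\subset\PP(V)$ is smooth of dimension $n$. Thus $\deg h^n=8$. The {\em discriminant curve\/} $C\subset\PP(W)$ is defined by $\det=0$.

A {\em pencil\/} is a two-dimensional subspace $L\subset M$. A {\em simple root\/} of $L$ is a point of $\PP(L)$ at which $\det\vert_L$ vanishes to order exactly one.
\end{notation}

The derivative of $\det$ at $q$ in the direction $q'$ is $\operatorname{tr}(\operatorname{adj}(q)\,q')$. It vanishes if $q$ has corank at least $2$, and it is a non-zero constant times $q'(v)$ if $\ker q=\C v$. Hence, for a pencil $L=\langle q,q'\rangle$,
\begin{equation}\label{simple}
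[q]\text{ is a simple root of }L\iff \dim\ker q=1\ \text{ and }\ q'\vert_{\ker q}\ne0 .
\end{equation}

\begin{lemma}\label{general}
For general $W$, the following hold:

\noindent
{\rm (i)} $C$ is a smooth curve of degree $N$, and its points are forms of corank one;

\noindent
{\rm (ii)} every pencil $L\subset W$ has a simple root.
\end{lemma}

\begin{proof}
The hypersurface $\det=0$ is smooth outside the locus of corank $\ge2$, which has codimension $3$ in $\PP(M)$. So (i) follows from Bertini's theorem.

For (ii), consider the map $M\to\C^{\dim M}$ given by the $N$ non-leading coefficients of the characteristic polynomial and the entries above the diagonal. Its components are homogeneous and vanish simultaneously only at $0$, so it is finite. A monic polynomial of degree $N$ without simple roots has at most $N/2$ distinct roots, so such polynomials form a set of dimension at most $N/2$. The symmetric matrices without a simple eigenvalue therefore have codimension at least $N/2\ge3$.

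All non-degenerate forms are equivalent. Thus, for any non-degenerate $q$, the forms $q'$ such that $\det(tq-q')$ has no simple root have codimension at least $3$. It follows that the pencils $L$ with $\det\vert_L\ne0$ and with no simple root have codimension at least $3$ in $\Gr(2,M)$. The variety of flags $L\subset W$ is a fibre bundle over $\Gr(2,M)$ and a $\PP^2$-bundle over $\Gr(3,M)$, so a general $W$ contains no such pencil. It contains no pencil with $\det\vert_L=0$ either, because by (i) the curve $C$ contains no line.
\end{proof}

\subsection{MCK decomposition}

\begin{definition}[Murre \cite{Mu}, Shen--Vial \cite{SV}]
A {\em Chow--K\"unneth decomposition\/} of a smooth projective $n$-fold $X$ consists of orthogonal idempotents $\pi^0,\dots,\pi^{2n}\in A^n(X\times X)$, with sum $\Delta_X$, such that $\pi^i$ acts on $H^\ast(X,\QQ)$ as the projection onto $H^i(X,\QQ)$. It is an {\em MCK decomposition\/} if moreover
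\[ \pi^k\circ\Delta_X^{sm}\circ(\pi^i\times\pi^j)=0\qquad\text{whenever } k\ne i+j, \]
where the small diagonal $\Delta^{sm}_X\subset X^3$ is regarded as a correspondence from $X^2$ to $X$.
\end{definition}

\begin{notation}\label{ck}
The correspondences $\frac18h^{n-a}\times h^a$, for $0\le a\le n$, are orthogonal idempotents on $Y$. Put
\[ o:=\tfrac18h^n,\qquad \rho:=\tfrac18\sum_{a=0}^nh^{n-a}\times h^a,\qquad \tau:=\Delta_Y-\rho . \]
Then $\rho$ and $\tau$ are symmetric, orthogonal idempotents, and $\tau_\ast(h^a)=0$ for all $a$. By the Lefschetz hyperplane theorem,
\[ \pi^{2a}:=\tfrac18h^{n-a}\times h^a\quad(2a\ne n),\qquad \pi^n:=\tau+\tfrac18h^{n/2}\times h^{n/2},\qquad \pi^{2a+1}:=0 \]
is a Chow--K\"unneth decomposition of $Y$. It satisfies ${}^t\pi^i=\pi^{2n-i}$.
\end{notation}

\subsection{Odd-dimensional quadrics}
The next lemma is standard; compare \cite{Vi}.

\begin{lemma}\label{odd}
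Let $f\colon X\to T$ be flat, and let $h$ be the first Chern class of a line bundle on $X$. Suppose that every geometric fibre is a smooth quadric of dimension $n+1$, or that every geometric fibre is the cone over such a quadric with its vertex removed. Suppose also that $h$ restricts to the hyperplane class on these fibres. Then
\[ A_\ast(X)=\sum_{a\ge0}h^a\cdot f^\ast A_\ast(T). \]
\end{lemma}

\begin{proof}
Over an algebraically closed field, the powers of $h$ span the rational Chow groups of a smooth odd-dimensional quadric. The same holds for the punctured cone, which is a line bundle over the quadric. Algebraic field extensions are injective on rational Chow groups, so the powers of $h$ span $A_\ast(X_t)$ for every point $t$ of the scheme $T$.

We now use noetherian induction on $T$, which we may assume integral. Given a class on $X$, subtract a combination of the $h^a\cdot[X]$ to make it vanish on the generic fibre. It then vanishes over a dense open subset of $T$, and so comes from $f^{-1}(T')$ for a closed subset $T'\subsetneq T$. The induction hypothesis applies to $T'$.
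\end{proof}

\section{Two relations}

\subsection{The families}

\begin{notation}
Let $r\in\{1,2\}$. A morphism $T\to\Gr(r,M)$ corresponds to a subbundle $\LL\subset M\otimes\OO_T$ of rank $r$. We denote by
\[ Z_T:=\bigl\{(t,x)\ \big\vert\ q(x)=0\ \text{for all } q\in\LL_t\bigr\}\subset T\times\PP(V) \]
the family of base loci, with its natural scheme structure. Let $X_T\subset Z_T$ be the open subset where the $r$ equations have independent differentials in $x$; it is smooth over $T$. We write $Z_T^k$ and $X_T^k$ for the $k$th fibre powers over $T$.
\end{notation}

If $T\subset\Gr(r,W)$, then $T\times Y\subset X_T$, because $Y$ is a smooth complete intersection.

\begin{lemma}\label{excess}
Let $T\subset\Gr(r,W)$ be a smooth subvariety, and put $\NN:=(W/\LL)^\vee\boxtimes\OO_Y(2)$. The class of the diagonal $X_T\subset X_T^k$ restricts on $T\times Y^k$ to
\[ (\mathrm{id}_T\times\delta)_\ast\bigl(c_{3-r}(\NN)^{k-1}\bigr), \]
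where $\delta\colon Y\to Y^k$ is the diagonal embedding.
\end{lemma}

\begin{proof}
In $T\times\PP(V)$, the conormal bundles of $T\times Y$ and $X_T$ are $W\otimes\OO(-2)$ and $\LL\otimes\OO(-2)$. So $\NN$ is the normal bundle of $T\times Y$ in $X_T$. The diagonal $X_T$ meets $T\times Y^k$ scheme-theoretically in $T\times\delta(Y)$, with excess bundle
\[ \bigl(T_{X_T/T}\vert_{T\times Y}\big/T_Y\bigr)^{\oplus(k-1)}=\NN^{\oplus(k-1)}. \]
Now apply the excess intersection formula \cite[Theorem 6.3]{F}.
\end{proof}

\subsection{A relation on $Y^2$}

\begin{proposition}\label{square}
For $W$ as in Lemma \ref{general}, we have $\tau\cdot h_1=0$ in $A^{n+1}(Y^2)$.
\end{proposition}

\begin{proof}
Take $r=1$ and $T=C$. The fibres of $X_C\to C$ are punctured cones over smooth quadrics of dimension $n+1$. Lemma \ref{odd}, applied to $X_C^2\to X_C$ and to $X_C\to C$, shows that the class of the diagonal in $X_C^2$ is a polynomial in $h_1,h_2$ with coefficients in $A^\ast(C)$.

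Restrict this identity to $C\times Y^2$ and push it forward to $Y^2$. Here $c_2(\NN)=4h^2-2h\xi$, where $\xi:=c_1(W/\LL)$ is the hyperplane class of $C$, of degree $N$. By Lemma \ref{excess}, we find that $-2N\,\Delta_Y\cdot h_1$ is a polynomial in $h_1,h_2$ with rational coefficients. Hence
\[ \tau\cdot h_1=\sum_{a=1}^n\lambda_a\,h^a\times h^{n+1-a},\qquad\lambda_a\in\QQ. \]
Letting both sides act on $h^{n-a}$ gives $8\lambda_ah^{n+1-a}=\tau_\ast(h^{n+1-a})=0$, so $\lambda_a=0$.
\end{proof}

\subsection{A relation on $Y^3$}

From now on $r=2$. Let $\widetilde U$ be the scheme of pairs $(L,[q])$, where $L\subset M$ is any pencil and $[q]$ is a simple root of $L$. By the Jacobian criterion, $\widetilde U\to\Gr(2,M)$ is \'etale. Its image $U$ is therefore open.

Let $(L,[q])\in\widetilde U$, and write $L=\langle q,q'\rangle$. By \eqref{simple} we have $V=K\oplus K'$, where $K:=\ker q$ and $K'$ is the orthogonal of $K$ with respect to $q'$. This splitting does not depend on the choice of $q'$, and defines a splitting of the trivial bundle with fibre $V$ on $\widetilde U$. Locally on $\widetilde U$, in coordinates $x_0$ on $K$ and $x'$ on $K'$,
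\begin{equation}\label{normal}
L=\bigl\langle\, q(x'),\ u\,x_0^2+q''(x')\,\bigr\rangle,
\end{equation}
where $u$ is a unit and $q$ is non-degenerate on $K'$. Forgetting $x_0$ thus gives a finite flat morphism of degree two
\[ \phi\colon\ Z_{\widetilde U}\ \to\ Q:=\{q=0\}\subset\PP(K'), \]
with $\phi^\ast\OO(1)=\OO(1)$. Here $Q\to\widetilde U$ is a family of smooth quadrics of dimension $n+1$, and the covering involution is the reflection $\sigma\colon(x_0,x')\mapsto(-x_0,x')$. In particular, $Z_U\to U$ is flat of relative dimension $n+1$.

\begin{proposition}\label{pencil}
The group $A_\ast(Z_U^3)$ is spanned by the classes
\[ h_k^a\cdot p_{ij}^\ast(\beta),\qquad \{i,j,k\}=\{1,2,3\},\quad a\ge0,\quad\beta\in A_\ast(Z_U^2). \]
\end{proposition}

\begin{proof}
For a morphism $T\to U$, let $D_T\subset A_\ast(Z_T^3)$ be the span of the classes $h_k^a\cdot p_{ij}^\ast(\beta)$ with $\beta\in A_\ast(Z_T^2)$. Call $T$ {\em good\/} if $D_T=A_\ast(Z_T^3)$. If $T'\to T$ is proper, push-forward maps $D_{T'}$ into $D_T$ \cite[Propositions 1.7 and 2.5]{F}. If $T'\subset T$ is open, restriction maps $D_T$ onto $D_{T'}$. So $T$ is good if it has a good finite surjective cover. By the localization sequence \cite[Proposition 1.8]{F}, it is also good if some closed subset and its complement are good.

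For a separated \'etale morphism of finite type, the number of geometric points in a fibre is lower semicontinuous, and the morphism is finite if this number is constant \cite[18.2.8]{EGA}. Hence $U$ is stratified by the loci $U_s$ of pencils with exactly $s$ simple roots ($1\le s\le N$), and the preimage $T\subset\widetilde U$ of $U_s$ is a finite cover of $U_s$. It suffices to show that this $T$ is good.

For $(L,[q])\in T$ and $t\in\C^\ast$, let $g_t\in GL(V)$ act as $t$ on $K$ and as the identity on $K'$. It fixes $q$, and changes \eqref{normal} by replacing $u$ with $t^{-2}u$. The pencil $g_tL$ is projectively equivalent to $L$, so $(g_tL,[q])$ again lies in $T$, and it has the same splitting $K\oplus K'$. Therefore
\[ t\cdot\bigl(L,[q];\,x,y,z\bigr):=\bigl(g_tL,[q];\,g_tx,\,g_ty,\,g_tz\bigr) \]
defines an action of $\C^\ast$ on $Z_T^3$. Since $g_{-1}L=L$, the element $-1$ acts as $\sigma_1\sigma_2\sigma_3$, where $\sigma_k$ denotes $\sigma$ on the $k$th factor. But $\C^\ast$ acts trivially on Chow groups, as the translates of a subvariety form a family over a rational curve. Every $\gamma\in A_\ast(Z_T^3)$ thus satisfies
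\begin{equation}\label{telescope}
2\gamma=\gamma+\sigma_3\sigma_2\sigma_1\gamma=(1+\sigma_1)\gamma-(1+\sigma_2)\sigma_1\gamma+(1+\sigma_3)\sigma_2\sigma_1\gamma .
\end{equation}

Let $\phi_3\colon Z_T^3\to Z_T^2\times_{\widetilde U}Q$ be the flat double cover given by $\phi$ on the third factor. Then $1+\sigma_3=\phi_3^\ast\,\phi_{3\ast}$, already on cycles. Lemma \ref{odd}, applied to $Z_T^2\times_{\widetilde U}Q\to Z_T^2$, shows that the image of $\phi_3^\ast$ is spanned by classes $h_3^a\cdot p_{12}^\ast(\beta)$. So $1+\sigma_3$ takes values in $D_T$, and by symmetry so do $1+\sigma_1$ and $1+\sigma_2$. Now \eqref{telescope} gives $\gamma\in D_T$.
\end{proof}

\begin{corollary}\label{cube}
For $W$ as in Lemma \ref{general}, the class $\Delta_Y^{sm}\in A^{2n}(Y^3)$ is a sum of classes $h_k^a\cdot p_{ij}^\ast(\beta)$, with $\{i,j,k\}=\{1,2,3\}$ and $\beta\in A^\ast(Y^2)$.
\end{corollary}

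\begin{proof}
By Lemma \ref{general}(ii), the plane $T:=\Gr(2,W)$ is contained in $U$. Write the class of the small diagonal of $Z_U^3$ as in Proposition \ref{pencil}. Restrict this identity to the smooth open subset $X_U^3$, and then to $X_T^3$. Since $X_U\to U$ is smooth, the small diagonal restricts to that of $X_T^3$. Finally, restrict to $T\times Y^3$ and push forward to $Y^3$.

These operations preserve the shape of the terms $h_k^a\cdot p_{ij}^\ast(\beta)$. On the other side of the identity we apply Lemma \ref{excess}. Here $c_1(\NN)=2h-\xi$, where $\xi$ is the class of a line in $T$. The push-forward of $(2h-\xi)^2$ from $T\times Y$ to $Y$ is $1$, so the resulting class is $\Delta_Y^{sm}$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $n\ge2$ be even, and let $Y\subset\PP^{n+3}$ be any smooth complete intersection of three quadrics. Write $\tau_{ij}:=p_{ij}^\ast(\tau)$ and $o_k:=p_k^\ast(o)$. Then
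\begin{equation}\label{formula}
\Delta_Y^{sm}=\tau_{12}\,o_3+\tau_{13}\,o_2+\tau_{23}\,o_1+\frac1{64}\sum_{a+b+c=2n}h_1^ah_2^bh_3^c\qquad\text{in } A^{2n}(Y^3),
\end{equation}
and the projectors of Notation \ref{ck} form an MCK decomposition.
\end{theorem}

\begin{proof}
Put $\Theta:=\frac1{64}\sum_{a+b+c=2n}h_1^ah_2^bh_3^c$, and let $\Gamma$ be the left side of \eqref{formula} minus the right side. Let $\rho^{(k)}$ and $\tau^{(k)}=1-\rho^{(k)}$ be the commuting operators on $A^\ast(Y^3)$ obtained by letting $\rho$ and $\tau$ act on the $k$th factor.

Suppose first that $W$ is as in Lemma \ref{general}. By Proposition \ref{square}, we have $\Delta_Y\cdot h_1^a=\rho\cdot h_1^a$ for $a\ge1$. Hence
\[ \rho^{(3)}\Delta_Y^{sm}=\frac18\sum_{a=0}^n(\Delta_Y\cdot h_1^a)\times h^{n-a}=\tau_{12}\,o_3+\Theta . \]
The operator $\rho^{(3)}$ fixes $\tau_{12}\,o_3$ and $\Theta$. It kills $\tau_{13}\,o_2$ and $\tau_{23}\,o_1$, because $\rho\circ\tau=0$. So $\rho^{(3)}\Gamma=0$. By symmetry $\rho^{(k)}\Gamma=0$ for every $k$, and therefore
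\[ \Gamma=\tau^{(1)}\tau^{(2)}\tau^{(3)}\Gamma . \]
By Corollary \ref{cube}, $\Gamma$ is a sum of classes $h_k^a\cdot p_{ij}^\ast(\beta)$. Such a class is killed by $\tau^{(k)}$, since $\tau_\ast(h^a)=0$. Thus $\Gamma=0$.

The smooth complete intersections $Y$ are parametrized by an open subset of $\Gr(3,M)$, and $\Gamma$ is the restriction of a class on the relative cube of the universal family. In a smooth projective family over a smooth irreducible base, a class that vanishes on the general fibre vanishes on every fibre \cite[Lemma 3.2]{Vo}. This proves \eqref{formula} for all $Y$.

It remains to check multiplicativity. Since ${}^t\pi^i=\pi^{2n-i}$, we have
\[ \pi^k\circ\Delta_Y^{sm}\circ(\pi^i\times\pi^j)=(\pi^{2n-i}\times\pi^{2n-j}\times\pi^k)_\ast\,\Delta_Y^{sm}. \]
Now $(\pi^d)_\ast h^a=0$ unless $d=2a$, and $(\pi^d\times\pi^e)_\ast\tau=0$ unless $d=e=n$. So every term on the right of \eqref{formula} is killed unless $(2n-i)+(2n-j)+k=4n$, that is, unless $k=i+j$.
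\end{proof}

\begin{remark}
The parity of $n$ is needed for Lemma \ref{odd}: an even-dimensional quadric carries an extra class, the difference of its two rulings. The bound $n\ge2$ is needed for Lemma \ref{general}(ii). When $n=0$, the bitangents of the quartic $C$ are pencils with no simple root, and indeed \eqref{formula} is false for a set of eight points.
\end{remark}

\section{Consequences for the Chow ring}

We pass from the small diagonal to intersection products in the usual way, as in \cite{BV}, \cite{Fu} and \cite{Di}.

\begin{corollary}\label{cor}
For $Y$ as in Theorem \ref{main} and $i,j>0$,
\[ \ima\Bigl(A^i(Y)\otimes A^j(Y)\to A^{i+j}(Y)\Bigr)=\QQ\,h^{i+j}. \]
Moreover $\QQ\,h^k=\QQ\,c_k(Y)$ for $k\ne n-1$, whereas $c_{n-1}(Y)=0$.
\end{corollary}

\begin{proof}
For $\alpha\in A^i(Y)$ and $\beta\in A^j(Y)$, substitute \eqref{formula} in
\[ \alpha\cdot\beta=(p_3)_\ast\bigl(\Delta_Y^{sm}\cdot p_1^\ast(\alpha)\cdot p_2^\ast(\beta)\bigr). \]
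The terms $\tau_{23}\,o_1$ and $\tau_{13}\,o_2$ contribute nothing, as $o\cdot\alpha=o\cdot\beta=0$ for dimension reasons. Every other term is the exterior product of a class on $Y^2$ with a power of $h$, and contributes a multiple of that power. So $\alpha\cdot\beta\in\QQ\,h^{i+j}$. Conversely, $h^{i+j}=h^i\cdot h^j$ lies in the image.

For the Chern classes, put $n=2m$. Using $(1+h)^2=h^2+(1+2h)$ and $h^{n+1}=0$, we get
\[ c(Y)=\frac{(1+h)^{2m+4}}{(1+2h)^3}=\sum_{a=0}^{m-1}\binom{m+2}{a}h^{2a}(1+2h)^{m-1-a}+\binom{m+2}{2}h^n . \]
The sum over $a$ is a polynomial of degree $n-2$ with non-negative coefficients. For $0\le k\le n-2$, its term $a=\lfloor k/2\rfloor$ contains $h^k$ with positive coefficient. Hence $c_{n-1}(Y)=0$, and $c_k(Y)$ is a positive multiple of $h^k$ for every other $k\le n$. For $k>n$ both classes vanish.
\end{proof}

\end{document}
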